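# Dispersion of Wyner–Ziv Coding for Gaussian Sources with Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study lossy compression of a Gaussian vector when a correlated Gaussian vector is available to the decoder only. To first order, withholding this side information from the encoder costs nothing. We determine the exact cost at second order. If the mean-squared error may exceed $d$ with probability at most $\epsilon$, the minimum rate is $\mathbb R_n(d)+\mathbb L_n(d,\epsilon)/\sqrt n+o(1/\sqrt n)$, where $\mathbb L_n$ is a quantile determined by four explicit traces. The pair may have arbitrary memory, provided that the spectrum of the conditional covariance stays bounded away from zero and infinity. For a memoryless pair with correlation $\rho\neq0$, the dispersion has a closed form. It always exceeds the value $1/2$ attained with side information at both terminals, and it can be as large as $1/2+\rho^2$. For autoregressive sources observed in white noise, stable or not, it is given by reverse water-filling integrals. The analysis conditions on the source vector, which resembles the point-mass proxy of Tasci and Kostina. The main new step is a structure theorem: under that conditioning, the information density of every good code is asymptotically a fixed quadratic form in the side-information noise.

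## I. Introduction

Wyner and Ziv [1] found the rate-distortion function of a source whose decoder observes side information. Wyner [2] extended their theorem to general alphabets and showed that, for a Gaussian pair under squared error, the rate would be no smaller if the encoder saw the side information too. The same holds for Gaussian vectors [3]. Whether this equality survives at finite blocklength is a question about the second-order term.

Without side information, that term is $\sqrt{\mathbb V/n}\,Q^{-1}(\epsilon)$, where $\mathbb V$ is the dispersion. This was proved for memoryless sources by Ingber and Kochman [4] and Kostina and Verdú [5], for the Gauss–Markov source by Tian and Kostina [6], and for a broad class of Gaussian sources with memory by Tasci and Kostina [7]. With side information at both terminals, a memoryless Gaussian pair has dispersion $1/2$ [8]. In the dual channel problem, dirty paper coding, Scarlett [9] showed that there is no second-order loss.

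Side information at the decoder alone has been harder to analyze; see the monographs [10], [11]. Nonasymptotic and second-order achievability bounds were given in [12]–[15]. Li and Li [16] improved them for finite alphabets by letting the test channel depend on the type of the source. Oohama [17] proved an exponential strong converse. Recently, Zhou [18] determined the exact second-order asymptotics for memoryless sources on finite alphabets, and Zhou and Yu [19] did so for the Gaussian Gray–Wyner network. For the quadratic Gaussian Wyner–Ziv problem, bounds on the error exponent are available [20], [21], but we know of no matching second-order bounds, even without memory.

In this paper we close that gap, for Gaussian pairs with or without memory. We prove that
$$R(n,d,\epsilon)=\mathbb R_n(d)+\frac{\mathbb L_n(d,\epsilon)}{\sqrt n}+o\Big(\frac1{\sqrt n}\Big),\tag{1}$$
and that, as $\epsilon\to0$, the coefficient $\mathbb L_n$ behaves like $\sqrt{\mathbb V_n}\,Q^{-1}(\epsilon)$ with
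$$\mathbb V_n=\mathbb V_X+\big(\sqrt{\mathbb V_\delta}+\sqrt{\mathbb V_\iota}\big)^2 .\tag{2}$$
The variance $\mathbb V_X$ measures the fluctuations that the encoder can see. The other two measure the fluctuations of the distortion and of the required rate that it cannot see. The encoder must reserve a separate margin for each of these, so their standard deviations add. The coefficient $\mathbb L_n$ has the same shape as the achievability bound of Li and Li [16].

A source with memory has no useful types. Tasci and Kostina [7] get around this by replacing the empirical distribution with the point mass at the observed sequence. The remaining randomness is then a sum of independent, non-identical terms, and the probability of a thin distortion shell can be bounded from below. Our achievability proof uses such a shell to steer the quantizer, separately for each source vector.

The main difficulty is the converse. Once the source vector is frozen, the information density of an arbitrary code is still a complicated function of the side-information noise. We show that it is in fact close to a quadratic form. After a slight improvement of the side information, the posterior of the source is nearly Gaussian. This determines the *gradient* of the information density to first order, and the Poincaré inequality then determines the density itself to second order. The Poincaré inequality was used to bound variances of information densities by Polyanskiy and Verdú [22]. Regularizing a posterior by a weak Gaussian observation is an idea from stochastic localization [23].

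Section II defines the operational and informational quantities. Section III states the main theorem and specializes it to memoryless and autoregressive sources. Sections IV and V contain the converse and the achievability proof.

We write $|\cdot|$ for the Euclidean norm, $p(\cdot|\cdot)$ for conditional densities, and $\varphi_{\mathsf M}$ for the density of $\mathcal N(0,\mathsf M)$. The function $Q$ is the standard normal tail. Scalar functions act on symmetric matrices through their eigenvalues, and a sequence of matrices is *bounded* if its operator norms are. The symbols $O_P$ and $o_P$ denote orders in probability. Logarithms are natural.

## II. Problem Setup

### A. Operational Definitions

For each $n$, let $(X,Y)$ be zero-mean and jointly Gaussian, with $X\in\mathbb R^n$ and $Y$ of any finite dimension.

**Definition 1.** An $(n,M,d,\epsilon)$ code is a pair of measurable maps, an encoder $\mathsf f:\mathbb R^n\to\{1,\dots,M\}$ and a decoder $\mathsf g$, such that
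$$\mathbb P\big[\,|X-\mathsf g(\mathsf f(X),Y)|^2>nd\,\big]\le\epsilon .$$

We let $R(n,d,\epsilon)$ be the least value of $\frac1n\log M$ over such codes.

### B. Informational Definitions

Let $\mathsf C=\operatorname{Cov}(X|Y)$ be nonsingular, and put
$$\mathsf P=\operatorname{Cov}(X)^{-1},\qquad \mathsf S=\mathsf C^{-1},\qquad \mathsf T=\mathsf S-\mathsf P\succeq0 .$$
We replace $Y$ by the sufficient statistic $\mathsf S\,\mathbb E[X|Y]$. Nothing is lost, because a decoder can resample the rest of $Y$, and its randomness can then be fixed at the best value. Now
$$Y=\mathsf TX+B,\qquad Z\triangleq X-\mathsf CY=\mathsf C(\xi-B),\qquad \xi\triangleq\mathsf PX,\tag{3}$$
where $B\sim\mathcal N(0,\mathsf T)$ is independent of $X$, and $Z\sim\mathcal N(0,\mathsf C)$ is independent of $Y$.

For $0<nd<\operatorname{tr}\mathsf C$, let the water level $\theta$ solve $\operatorname{tr}\min(\mathsf C,\theta)=nd$. Define
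$$\mathsf D=\min(\mathsf C,\theta),\qquad \mathsf H=\mathsf C-\mathsf D,\qquad \mathsf K=\mathsf D^2/\theta,\qquad \Delta=\mathsf D^{-1}-\mathsf S .$$
These matrices commute with $\mathsf C$, but not necessarily with $\mathsf P$ or $\mathsf T$. On the range of $\Delta$ we have $\mathsf D=\mathsf K=\theta\mathsf I$, and on its kernel $\mathsf D=\mathsf C$. The $n$th-order rate-distortion function is
$$\mathbb R_n(d)=\frac1{2n}\log\frac{\det\mathsf C}{\det\mathsf D}.$$

It is attained by the *Gaussian test channel* $V=\Delta X+B'$, with independent $B'\sim\mathcal N(0,\Delta)$, and the estimate $X^\ast=\mathsf D(Y+V)$. With $\zeta=\xi-B'$, the error is $X-X^\ast=\mathsf D(\zeta-B)$. The information density and the normalized excess distortion are
$$\iota\triangleq\log\frac{p(V|X)}{p(V|Y)}=n\mathbb R_n+\mathsf a(\xi,\zeta,B),\qquad \delta\triangleq\frac{|X-X^\ast|^2-nd}{2\theta},$$
where
$$\mathsf a(\xi,\zeta,b)=\tfrac12(\xi-b)^{\top}\mathsf C(\xi-b)-\tfrac12(\zeta-b)^{\top}\mathsf D(\zeta-b).\tag{4}$$
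The vectors $X-X^\ast$ and $Z$ have the same projection on the kernel of $\Delta$. Hence $V$ cancels from the sum
$$\jmath(X,Y)\triangleq\iota+\delta=n\mathbb R_n-\frac{nd}{2\theta}+\frac12Z^{\top}\min(\mathsf S,1/\theta)\,Z,\tag{5}$$
which is the $d$-tilted information [5] of $Z$.

We next separate what the encoder knows from what it does not. For a symmetric matrix $\mathsf M$ and a vector $u$, let
$$h_{\mathsf M}(u)=\tfrac12\big(B^{\top}\mathsf MB-\operatorname{tr}\mathsf{MT}\big)-u^{\top}\mathsf MB .$$
For arbitrary vectors $\xi$ and $\zeta$, define
$$\tilde\iota=h_{\mathsf C}(\xi)-h_{\mathsf D}(\zeta),\qquad \tilde\delta=h_{\mathsf H+\mathsf K}(\xi)-\tilde\iota,\qquad J=\tfrac12\big(\xi^{\top}(\mathsf H+\mathsf K)\xi-\operatorname{tr}(\mathsf H+\mathsf K)\mathsf P\big).$$
By (3) and (5), whatever the value of $\zeta$,
$$\jmath=n\mathbb R_n+J+\tilde\delta+\tilde\iota .\tag{6}$$
Under the Gaussian test channel, $\tilde\iota=\iota-\mathbb E[\iota|X,V]$ and $\tilde\delta=\delta-\mathbb E[\delta|X,V]$. Let $n\mathbb V_X$, $n\mathbb V_\delta$ and $n\mathbb V_\iota$ be the variances of $J$, $\tilde\delta$ and $\tilde\iota$ under this channel, and let $n\mathbb V_{\delta\iota}$ be the covariance of the last two. Appendix C shows that
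$$\begin{aligned}
n\mathbb V_X&=\tfrac12\operatorname{tr}\big[((\mathsf H+\mathsf K)\mathsf P)^2\big],&
n\mathbb V_\iota&=\operatorname{tr}[\mathsf{HT}]-\tfrac12\operatorname{tr}\big[(\mathsf{HT})^2\big],\\
n\mathbb V_\delta&=\theta^{-2}\operatorname{tr}[\mathsf D^3\mathsf T]-\tfrac12\operatorname{tr}\big[(\mathsf{KT})^2\big],&
n\mathbb V_{\delta\iota}&=-\tfrac12\operatorname{tr}[\mathsf{HTKT}].
\end{aligned}\tag{7}$$

Let $G_X\sim\mathcal N(0,\mathbb V_X)$. Let $(G_\delta,G_\iota)$ be a zero-mean Gaussian pair with variances $\mathbb V_\delta,\mathbb V_\iota$ and covariance $\mathbb V_{\delta\iota}$. Put
$$F(t,u)=\mathbb P[G_\delta\le t,\ G_\iota\le u],\qquad \Psi(z)=\sup_tF(t,z-t),\qquad \psi(z)=\mathbb E[\Psi(z-G_X)],$$
$$\mathbb L_n(d,\epsilon)=\inf\{z:\psi(z)\ge1-\epsilon\}.\tag{8}$$
Thus $\Psi(z)$ is the chance of meeting both constraints when a margin $z$ is divided between them in the best way.

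### C. Operational Fundamental Limits

When $\mathbb R_n(d)$ has a limit $\mathbb R(d)$, the operational dispersion is
$$V(d)=\lim_{\epsilon\to0}\lim_{n\to\infty}n\left(\frac{R(n,d,\epsilon)-\mathbb R(d)}{Q^{-1}(\epsilon)}\right)^2 .$$
If the encoder also knew $Y$, the task would be to compress $Z$. By [7, Cor. 2], the second-order term would then be governed by
$$\mathbb V_n^{\rm c}=\frac1n\operatorname{Var}[\jmath]=\frac{\operatorname{tr}\mathsf D^2}{2n\theta^2}=\mathbb V_X+\mathbb V_\delta+\mathbb V_\iota+2\mathbb V_{\delta\iota}.\tag{9}$$

## III. Main Results

We fix $d>0$ and make two assumptions.

(i) There is $c_0>0$ such that $c_0\mathsf I\preceq\mathsf C\preceq c_0^{-1}\mathsf I$ for all $n$.

(ii) $\liminf_n\frac1n\operatorname{tr}\mathsf C>d$.

**Theorem 1 (Second-order expansion).** *Under (i) and (ii), expansion (1) holds for every $\epsilon\in(0,1)$, with $\mathbb L_n$ given by (7) and (8). Moreover, with $\mathbb V_n$ as in (2),*
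$$\sqrt{\mathbb V_n}\,Q^{-1}(\epsilon)\le\mathbb L_n(d,\epsilon)\le\sqrt{\mathbb V_n}\,Q^{-1}(\epsilon/2).\tag{10}$$

*Remarks on assumptions.* Assumption (ii) says that the rate is positive. Assumption (i) holds for every stationary pair whose joint spectral density matrix has eigenvalues bounded away from zero and infinity. It places no upper bound on $\operatorname{Cov}(X)$, so unstable sources are allowed. The assumptions give $d\le\theta\le1/c_0$ for large $n$. Therefore $\mathsf P,\mathsf T,\mathsf D,\mathsf D^{-1},\mathsf H,\mathsf K$ and $\Delta$ are bounded, and so are the four parameters in (7).

Since $\mathbb V_{\delta\iota}\le0$, comparing (2) with (9) gives
$$\mathbb V_n-\mathbb V_n^{\rm c}=2\sqrt{\mathbb V_\delta\mathbb V_\iota}+2|\mathbb V_{\delta\iota}| .\tag{11}$$
In the corollaries we write $w(u)=u-u^2/2$.

### A. Memoryless Sources

**Corollary 1.** *Let $(X_i,Y_i)$ be i.i.d. Gaussian pairs with correlation $0<|\rho|<1$ and $v=\operatorname{Var}(X_i|Y_i)$. For $0<d<v$, put $a=\rho^2d/v$ and $b=\rho^2-a$. Then*
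$$R(n,d,\epsilon)=\frac12\log\frac vd+\frac{\mathbb L(d,\epsilon)}{\sqrt n}+o\Big(\frac1{\sqrt n}\Big),$$
*where $\mathbb L$ is given by (8) with*
$$\mathbb V_X=\tfrac12(1-\rho^2)^2,\qquad \mathbb V_\delta=w(a),\qquad \mathbb V_\iota=w(b),\qquad \mathbb V_{\delta\iota}=-\tfrac12ab .$$
*For every $\epsilon$ we have $\mathbb L(d,\epsilon)>Q^{-1}(\epsilon)/\sqrt2$. The operational dispersion is*
$$V(d)=\frac12+ab+\sqrt{ab(2-a)(2-b)},\tag{12}$$
*and its maximum over $d$ is $\frac12+\rho^2$, attained at $d=v/2$.*

*Proof.* Substitute $\mathsf C=v\mathsf I$, $\mathsf D=\mathsf K=d\,\mathsf I$ and $\mathsf T=(\rho^2/v)\mathsf I$ into (7). Since $Q^{-1}(\epsilon/2)/Q^{-1}(\epsilon)\to1$, (10) and (11) give (12). Because $\sqrt w$ is concave and $a+b=\rho^2$, the value of (2) is largest at $a=b$.

The covariance matrix of $(G_\delta,G_\iota)$ has determinant $ab(2-\rho^2)/2>0$. The supremum defining $\Psi(z)$ is therefore attained, and it is strictly less than $\mathbb P[G_\delta+G_\iota\le z]$. By (9), $\psi(z)<1-Q(\sqrt2z)$ for all $z$. As $\psi$ is continuous, the strict inequality for $\mathbb L$ follows. ∎

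### B. Gaussian Autoregressive Sources

Let $\sum_{k\ge0}a_kX_{i-k}$, $i\ge1$, be i.i.d. $\mathcal N(0,\sigma^2)$, where $a_0=1$, $\sum_kk|a_k|<\infty$, and $X_i=0$ for $i\le0$. No stability is assumed. The decoder observes $X_1,\dots,X_n$ in independent white Gaussian noise of variance $1/\gamma$. Write $\langle\cdot\rangle$ for the average over $\omega\in[-\pi,\pi]$, and put
$$g(\omega)=\Big|\sum_ka_ke^{-\mathrm ik\omega}\Big|^2,\qquad v(\omega)=\frac1{\gamma+g(\omega)/\sigma^2}.$$

**Corollary 2.** *Let $0<d<\langle v\rangle$. Choose $\theta$ so that $u=\min(v,\theta)$ satisfies $\langle u\rangle=d$. Then (1) holds with $\mathbb R_n$ replaced by $\mathbb R(d)=\frac12\langle\log(v/u)\rangle$, and with $\mathbb L_n$ replaced by the quantile (8) for*
$$\begin{aligned}
\mathbb V_X&=\tfrac12\big\langle(u/\theta)^2(1-\gamma v)^2\big\rangle,&\mathbb V_\iota&=\big\langle w(\gamma(v-u))\big\rangle,\\
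\mathbb V_\delta&=\big\langle(u/\theta)^2w(\gamma u)\big\rangle,&\mathbb V_{\delta\iota}&=-\tfrac12\gamma^2\theta\langle v-u\rangle .
\end{aligned}$$
*The operational dispersion is $\mathbb V_X+(\sqrt{\mathbb V_\delta}+\sqrt{\mathbb V_\iota})^2$. It strictly exceeds $\frac12\langle(u/\theta)^2\rangle$, the dispersion with side information at both terminals.*

The proof is in Appendix D.

### C. Discussion

Corollary 1 shows that the Gaussian Wyner–Ziv problem has a second-order loss at every error probability, unlike dirty paper coding. At rate $\frac12\log2$ and $|\rho|$ close to one, the dispersion is nearly tripled. For small $\epsilon$, so is the blocklength that the expansion predicts for a given gap to $\mathbb R(d)$.

When $\mathsf T=0$, Theorem 1 recovers the second-order term of [7]. Its remainder is weaker than the $O(\log n/n)$ obtained there, and we do not determine the third-order term.

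Both halves of the proof use the next two lemmas.

**Lemma 1.** *The quantile in (8) is finite and is a continuous function of the four parameters. For every $\eta>0$,*
$$\psi(\mathbb L_n-\eta)<1-\epsilon<\psi(\mathbb L_n+\eta).$$
*The bounds (10) hold.*

See Appendix B. By Lemma 1 and compactness, it suffices to prove (1) along subsequences on which the four parameters converge. From now on, $F$, $\Psi$, $\psi$ and $\mathbb L$ refer to the limiting parameters.

Call a sequence of random pairs $(\xi,\zeta)$ *typical* if, for every bounded sequence of matrices $\mathsf M$,
$$\xi^{\top}\mathsf M\xi-\operatorname{tr}\mathsf{MP},\qquad \xi^{\top}\mathsf M\zeta-\operatorname{tr}\mathsf{MP},\qquad \zeta^{\top}\mathsf M\zeta-\operatorname{tr}\mathsf M(\mathsf P+\Delta)\tag{13}$$
are all $o_P(n)$. The pair produced by the Gaussian test channel is typical by Chebyshev's inequality.

**Lemma 2 (Normal approximation at a point mass).** *Let $(\xi,\zeta)$ be typical and independent of $B$, and let $\eta>0$. With probability tending to one, for all real $t$ and $u$,*
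$$F(t-\eta,u-\eta)-\eta\le\mathbb P\big[\tilde\delta\le t\sqrt n,\ \tilde\iota\le u\sqrt n\ \big|\ \xi,\zeta\big]\le F(t+\eta,u+\eta)+\eta .$$
*Also, $J/\sqrt n$ converges in distribution to $G_X$ when $\xi\sim\mathcal N(0,\mathsf P)$.*

See Appendix A.

## IV. Converse

Fix $z<\mathbb L$, and choose $\eta>0$ so small that $\psi(z+7\eta)+2\eta<1-\epsilon$. Consider any sequence of codes with $\log M\le n\mathbb R_n+z\sqrt n$. Implied constants may depend on $z$, $\eta$, $d$ and $c_0$.

Let $\mathcal G$ be the set of $x$ for which the conditional probability of success given $X=x$ is at least $\eta$. Put $W=\mathsf f(X)$ if $X\in\mathcal G$, and $W=0$ otherwise. Let $\hat X=\mathsf g(W,Y)$, with $\mathsf g(0,\cdot)=0$, and let
$$\mathcal S=\{X\in\mathcal G,\ |X-\hat X|^2\le nd\}.$$
The code succeeds with probability at most $\mathbb P[\mathcal S]+\eta$. If $\mathbb P[X\in\mathcal G]<\eta$, this is already below $1-\epsilon$, so we assume the contrary. The law $\mathbb P_{\mathcal G}=\mathbb P[\,\cdot\,|X\in\mathcal G]$ then has density at most $1/\eta$. Since $W$ reveals whether $X\in\mathcal G$, conditional laws given $W\ne0$ are the same under $\mathbb P$ and $\mathbb P_{\mathcal G}$.

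We introduce a weak extra observation. Let $\tau=n^{-1/3}$, let $N\sim\mathcal N(0,\mathsf I)$ be independent of $(X,B)$, and set
$$U=\tau X+\sqrt\tau N,\qquad B_\tau=B+\sqrt\tau N,\qquad Y_\tau=Y+U=\mathsf T_\tau X+B_\tau,$$
where $\mathsf T_\tau=\mathsf T+\tau\mathsf I$. Given $(Y,U)$, the source has law $\mathcal N(\mathsf C_\tau Y_\tau,\mathsf C_\tau)$ with $\mathsf C_\tau=(\mathsf S+\tau\mathsf I)^{-1}$. Define
$$I_0=-\log\mathbb P(W|Y),\qquad I_\tau=-\log\mathbb P(W|Y_\tau),\qquad \hat X_\tau=\mathbb E[X|W,Y_\tau],\qquad E=X-\hat X_\tau .$$
Since $W$ takes at most $M+1$ values, $\mathbb E[e^{I_0}]$ and $\mathbb E[e^{I_\tau}]$ are at most $M+1$.

The probability $\mathbb P(W|Y_\tau)$ is the Gaussian measure of an encoder cell. For almost every fixed value of $X$, it is a smooth positive function of $B_\tau$, and differentiation gives
$$\nabla I_\tau=\mathsf C_\tau Y_\tau-\hat X_\tau=E-\mathsf C_\tau(\xi-B_\tau).\tag{14}$$
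By orthogonality, $\mathbb E|\nabla I_\tau|^2\le\operatorname{tr}\mathsf C_\tau$. The same computation applies to $I_0$. The Gaussian Poincaré inequality states that $\operatorname{Var}[f(B)]\le\|\operatorname{Cov}B\|\,\mathbb E|\nabla f(B)|^2$, so
$$\mathbb E\big[\operatorname{Var}(I_0|X)+\operatorname{Var}(I_\tau|X)\big]=O(n).\tag{15}$$

Finally, let
$$\ell=\log\frac{p(U|X)}{p(U|W,Y)},\qquad \ell^\circ=\log\frac{p(U|X)}{p(U|Y)} .$$
Bayes' rule gives
$$I_\tau=I_0+\ell-\ell^\circ,\qquad p(X|W,Y,U)=p(X|Y)\,e^{\ell^\circ+I_\tau}.\tag{16}$$

**Lemma 3.** *(a) For all $\hat x$ and $y$ there is a vector $m(\hat x,y)$, linear in $(\hat x,y)$, such that for all $x$,*
$$p(x|y)\exp\Big(\jmath(x,y)-\frac{|x-\hat x|^2-nd}{2\theta}\Big)\le\varphi_{\mathsf D}\big(x-m(\hat x,y)\big).\tag{17}$$
*(b) Let $r$ be the density that $U$ would have if $X$ had law $\mathcal N(m,\mathsf M)$, with $\mathsf M$ bounded. Given $X=m+e$, the variable $\log\frac{p(U|X)}{r(U)}$ has mean $\frac\tau2|e|^2+O(\tau^2(n+|e|^2))$ and variance $O(\tau(n+|e|^2))$.*

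*Proof.* By (5), the left side of (17) equals
$$\varphi_{\mathsf D}(0)\exp\Big(-\tfrac12(x-\mathsf Cy)^{\top}(\mathsf S-\mathsf I/\theta)_+(x-\mathsf Cy)-\frac{|x-\hat x|^2}{2\theta}\Big).$$
The exponent is minus a nonnegative quadratic function of $x$ with Hessian $\mathsf D^{-1}$. Let $m$ be its minimizer. This proves (a). The variable in (b) equals
$$\tfrac12\log\det(\mathsf I+\tau\mathsf M)+\tfrac12(N+\sqrt\tau e)^{\top}(\mathsf I+\tau\mathsf M)^{-1}(N+\sqrt\tau e)-\tfrac12|N|^2,$$
and its mean and variance follow by expanding in $\tau$. ∎

Part (b), with $\mathsf M=\mathsf C$ and $e=Z$, shows that
$$\ell^\circ=\tfrac\tau2\operatorname{tr}\mathsf C+O(n^{1/3})\quad\text{in }L^2 .\tag{18}$$

The next lemma shows that success confines the information density to a window. At $\tau=0$, this is the argument behind the general converse of [5].

**Lemma 4.** *Let $I^\ast=I_\tau+\frac\tau2(\operatorname{tr}\mathsf C-nd)$. On $\mathcal S$, except on an event of vanishing probability,*
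$$\jmath-\eta\sqrt n\le I^\ast\le\log M+\eta\sqrt n .$$

*Proof.* For the upper bound, let $q$ be the density of $\mathcal N(\tau\hat X,\tau\mathsf I)$. Then
$$\ell=\tfrac\tau2|X-\hat X|^2+\sqrt\tau\,N^{\top}(X-\hat X)+\log\frac{q(U)}{p(U|W,Y)} .$$
The exponential of the last term has mean at most one, so its positive part has mean at most one. Since $N$ is independent of $(X,Y)$,
$$\mathbb E\big[1_{\mathcal S}\,(\ell-\tfrac\tau2nd)_+\big]\le\sqrt{\tau nd}+1=O(n^{1/3}).\tag{19}$$
Markov's inequality gives $I_0\le\log(M+1)+O_P(1)$. The upper bound now follows from (16), (18) and (19).

For the lower bound, let $m=m(\hat X,Y)$ and $e=X-m$. Put
$$\mathcal E=\big\{e:\big||e|^2-nd\big|>n^{0.8}\big\}.$$
Since $\operatorname{tr}\mathsf D=nd$, Bernstein's inequality shows that $\mathcal E$ has $\mathcal N(0,\mathsf D)$-measure at most $2\exp(-cn^{0.6})$ for some $c>0$. On $\mathcal S$, (17) gives $p(X|Y)\le e^{-\jmath}\varphi_{\mathsf D}(e)$. Integrating over $x$ and summing over the $M$ messages, we get
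$$\mathbb P\big[\mathcal S,\ \jmath\ge n\mathbb R_n-n^{0.55},\ e\in\mathcal E\big]\le2M\exp\big(-n\mathbb R_n+n^{0.55}-cn^{0.6}\big)\to0 .$$
Also $\operatorname{Var}[\jmath]=O(n)$. Hence $e\notin\mathcal E$ on $\mathcal S$, except with vanishing probability.

Let $r$ be as in Lemma 3(b), for the prior $\mathcal N(m,\mathsf D)$. The function $x\mapsto\varphi_{\mathsf D}(x-m)p(U|x)/r(U)$ is a probability density determined by $(W,Y,U)$. Its ratio to the true posterior density, evaluated at $X$, therefore has mean at most one. With (16) and (17), this gives on $\mathcal S$
$$\ell^\circ+I_\tau\ge\log\frac{\varphi_{\mathsf D}(e)}{p(X|Y)}+\log\frac{p(U|X)}{r(U)}-O_P(1)\ge\jmath+\log\frac{p(U|X)}{r(U)}-O_P(1).$$
For $e\notin\mathcal E$, Lemma 3(b) shows that the last logarithm is $\frac\tau2nd+O_P(n^{7/15})$. Using (18) completes the proof. ∎

The decoder may succeed with probability as small as $\eta$ on a source vector in $\mathcal G$. Nevertheless, the extra observation makes the posterior nearly Gaussian on average over all of $\mathcal G$.

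**Lemma 5.** $\ \mathbb E_{\mathcal G}\,\mathrm{KL}\big(P_{X|W,Y_\tau}\,\big\|\,\mathcal N(\hat X_\tau,\mathsf D)\big)=O(n^{5/6})$.

*Proof.* Let $\mu(X)=\mathbb E[\ell|X]$. By (15), (16) and (18), $\mathbb E|\ell-\mu(X)|=O(\sqrt n)$. The definition of $\mathcal G$ and (19) give
$$\eta\,\mathbb E\big[1_{\{X\in\mathcal G\}}(\mu(X)-\tfrac\tau2nd)_+\big]\le\mathbb E\big[1_{\mathcal S}(\mu(X)-\tfrac\tau2nd)_+\big]=O(\sqrt n).$$
Thus $\mathbb E_{\mathcal G}[\ell]\le\frac\tau2nd+O(\sqrt n)$.

Now $\mathbb E_{\mathcal G}[\ell]$ is the mutual information $I(X;U|W,Y)$ under $\mathbb P_{\mathcal G}$. By the I-MMSE relation [24], it equals half the integral of the minimum mean-squared error over signal-to-noise ratios in $[0,\tau]$. That error is nonincreasing, so $\mathbb E_{\mathcal G}[\ell]\ge\frac\tau2\mathbb E_{\mathcal G}|E|^2$. Consequently,
$$\mathbb E_{\mathcal G}|E|^2\le nd+O(n^{5/6}).\tag{20}$$

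Apply (17) with $\hat x=\hat X_\tau$, and use (16):
$$\log\frac{p(X|W,Y,U)}{\varphi_{\mathsf D}(X-m(\hat X_\tau,Y))}\le\ell^\circ+I_\tau-\jmath+\frac{|E|^2-nd}{2\theta}.$$
Take expectations under $\mathbb P_{\mathcal G}$. By (18), $\mathbb E_{\mathcal G}[\ell^\circ]=O(n^{2/3})$. By Jensen's inequality, $\mathbb E_{\mathcal G}[I_\tau]\le\log\frac{M+1}\eta$. Also $\mathbb E_{\mathcal G}[\jmath]\ge n\mathbb R_n-O(\sqrt n)$. Together with (20), these bound the right side by $O(n^{5/6})$.

The left side becomes the expected divergence of the posterior from $\mathcal N(m(\hat X_\tau,Y),\mathsf D)$. Moving the center of this Gaussian to the posterior mean can only decrease the divergence. ∎

We can now prove the structure theorem. It says that every good code behaves as if it contained a quantizer output that depends on the source alone.

**Lemma 6.** *There are functions $c(x)$ and $\bar\zeta(x)$ such that, under $\mathbb P_{\mathcal G}$, the pair $(\xi,\bar\zeta(X))$ is typical and*
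$$I^\ast=c(X)+\tilde\iota+o_P(\sqrt n),$$
*where $\tilde\iota$ is evaluated at $(\xi,\bar\zeta(X))$.*

*Proof.* All statements in this proof refer to $\mathbb P_{\mathcal G}$.

*Step 1: construction of $\bar\zeta$.* Let $Y_\tau^\dagger=\mathsf T_\tau X+B_\tau^\dagger$, where $B_\tau^\dagger$ is an independent copy of $B_\tau$. Define
$$\zeta_1=\mathsf D^{-1}E+B_\tau,$$
and define $\zeta_2$ in the same way from $(X,B^\dagger_\tau)$. Given $X$, the two vectors are independent and identically distributed.

Condition on $(W,Y_\tau)$, and update both laws in Lemma 5 by the observation $Y^\dagger_\tau$. By the chain rule, their expected divergence does not increase. The updated Gaussian has precision $\Lambda=\mathsf D^{-1}+\mathsf T_\tau$ and mean
$$\Lambda^{-1}\big(\mathsf D^{-1}\hat X_\tau+Y_\tau^\dagger\big)=X-\Lambda^{-1}\big(\zeta_1-B_\tau-B_\tau^\dagger\big).\tag{21}$$
The divergence of any law from a Gaussian is at least half the squared distance between their means, measured with the precision matrix. Both $\Lambda$ and $\Lambda^{-1}$ are bounded. So (21) is within mean-square distance $o(n)$ of $\mathbb E[X|W,Y_\tau,Y^\dagger_\tau]$.

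By symmetry, the same holds with $\zeta_2$ in place of $\zeta_1$. Hence $\mathbb E_{\mathcal G}|\zeta_1-\zeta_2|^2=o(n)$. With $\bar\zeta(X)=\mathbb E[\zeta_1|X]$, we obtain
$$\mathbb E_{\mathcal G}\big|E-\mathsf D(\bar\zeta-B_\tau)\big|^2=o(n),\qquad \mathbb E_{\mathcal G}|\bar\zeta|^2=O(n).\tag{22}$$

*Step 2: the expansion.* By (4) and (14), the gradient of $I_\tau-\mathsf a(\xi,\bar\zeta,B_\tau)$ with respect to $B_\tau$ is
$$\big[E-\mathsf D(\bar\zeta-B_\tau)\big]+(\mathsf C-\mathsf C_\tau)(\xi-B_\tau).$$
Its mean square is $o(n)$, by (22) and because $\|\mathsf C-\mathsf C_\tau\|=O(\tau)$. Applying the Poincaré inequality for each fixed $X$, we find that $I_\tau-\mathsf a(\xi,\bar\zeta,B_\tau)$ equals a function of $X$ plus $o_P(\sqrt n)$. Next,
$$\mathsf a(\xi,\bar\zeta,B_\tau)-\mathsf a(\xi,\bar\zeta,B)=\sqrt\tau\,N^{\top}\nabla_b\,\mathsf a(\xi,\bar\zeta,B)+\tfrac\tau2N^{\top}\mathsf HN,$$
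which is a constant plus $O_P(\sqrt{\tau n})$. Finally, $\mathsf a(\xi,\bar\zeta,B)-\tilde\iota$ is a function of $X$. This proves the expansion.

*Step 3: typicality.* Talagrand's inequality [25] bounds the squared quadratic Wasserstein distance to $\mathcal N(0,\mathsf D)$ by $2\|\mathsf D\|$ times the divergence. By Lemma 5, we can therefore couple $E$ with a vector $\Gamma\sim\mathcal N(0,\mathsf D)$, independent of $(W,Y_\tau)$, so that $\mathbb E_{\mathcal G}|E-\Gamma|^2=o(n)$. It follows that
$$E^{\top}\mathsf ME=\operatorname{tr}\mathsf{MD}+o_P(n),\qquad f^{\top}E=o_P(n),\tag{23}$$
for every bounded $\mathsf M$ and every function $f$ of $(W,Y_\tau)$ with $\mathbb E_{\mathcal G}|f|^2=O(n)$.

By (22), $\mathsf D^{-1}E=\bar\zeta-B$ up to an error of mean square $o(n)$. Since $B$ is independent of $X$,
$$\bar\zeta^{\top}\mathsf M\bar\zeta+\operatorname{tr}\mathsf{MT}=(\mathsf D^{-1}E)^{\top}\mathsf M\,\mathsf D^{-1}E+o_P(n)=\operatorname{tr}\mathsf{MD}^{-1}+o_P(n).$$
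This is the third condition in (13), because $\mathsf D^{-1}-\mathsf T=\mathsf P+\Delta$.

For the second condition, write $\xi=\mathsf P\hat X_\tau+\mathsf PE$. The first summand is a function of $(W,Y_\tau)$ with mean square $O(n)$. By (23),
$$\xi^{\top}\mathsf M\bar\zeta=\xi^{\top}\mathsf{MD}^{-1}E+o_P(n)=\operatorname{tr}\mathsf{MP}+o_P(n).$$
The first condition holds under $\mathbb P$, and hence under $\mathbb P_{\mathcal G}$. ∎

*Proof of the converse part of Theorem 1.* Put $t(X)=(c(X)-n\mathbb R_n-J)/\sqrt n$. Combine Lemmas 4 and 6 with (6). On $\mathcal S$, except with vanishing probability,
$$\frac{\tilde\delta}{\sqrt n}\le t(X)+2\eta,\qquad \frac{\tilde\iota}{\sqrt n}\le z-\frac J{\sqrt n}-t(X)+2\eta .$$
Both thresholds depend on $X$ only, and their sum does not depend on the code. Conditioning on $X$ and applying Lemma 2 under $\mathbb P_{\mathcal G}$, we get
$$\mathbb P[\mathcal S]\le\mathbb E\big[\Psi(z+6\eta-J/\sqrt n)\big]+\eta+o(1)\le\psi(z+7\eta)+\eta+o(1).$$
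The last step uses the convergence of $J/\sqrt n$ and the monotonicity of $\Psi$. The probability of success is thus at most $\psi(z+7\eta)+2\eta+o(1)$, which is below $1-\epsilon$ for large $n$. Since $z<\mathbb L$ was arbitrary, the converse follows. ∎

## V. Achievability

We start from the one-shot bound that follows from the Poisson matching lemma.

**Lemma 7 (Li and Anantharam [15]).** *Let $V$ be generated from $X$ by a channel with density $p'(v|x)$, and let $x^\ast(v,y)$ be any estimator. There is a code with $M$ messages whose probability of success is at least*
$$\mathbb E\left[1\big\{|X-x^\ast(V,Y)|^2\le nd\big\}\Big(1+\frac1M\,\frac{p'(V|X)}{p'(V|Y)}\Big)^{-1}\right].$$

We use the estimator $\mathsf D(y+v)$, and take densities on the range of $\Delta$. The test channel is the Gaussian one, restricted to a shell that depends on the source vector.

Fix $z>\mathbb L$, and choose $\eta>0$ so small that $\psi(z-2\eta)-3\eta>1-\epsilon$. For each integer $k$, choose $t_k$ such that
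$$F(t_k,k\eta-t_k)\ge\Psi(k\eta)-\eta .$$
The part of the distortion that the encoder controls is
$$\bar\delta\triangleq\mathbb E[\delta|X,V]=\tfrac12\zeta^{\top}\mathsf K\zeta+\tfrac12\operatorname{tr}\mathsf{KT}-\frac{nd}{2\theta}.$$
Under the Gaussian test channel it has mean zero and variance $O(n)$. So, for a large enough constant $c_1$, the set
$$\mathcal T=\big\{x:\ |\xi|^2\le c_1n,\ \ |J|\le c_1\sqrt n,\ \ |\mathbb E[\bar\delta|X=x]|\le c_1\sqrt n\big\}$$
has probability at least $1-\eta$. For $x\in\mathcal T$, let $k=k(x)=\lfloor(z-J/\sqrt n)/\eta\rfloor$. This index ranges over a finite set that does not depend on $n$. Define the shell
$$\mathcal W(x)=\big\{v:\ -t_k-2\eta\le\bar\delta/\sqrt n\le-t_k-\eta\big\}.$$

The next lemma is the counterpart of the shell-probability bound of [7]. As there, the probability is computed under the point mass at $x$.

**Lemma 8.** *There is $p_0>0$ such that, under the Gaussian test channel, $\mathbb P[V\in\mathcal W(x)|X=x]\ge p_0$ for all large $n$ and all $x\in\mathcal T$.*

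*Proof.* Given $X=x\in\mathcal T$, the variable $\bar\delta$ is a quadratic function of $B'$. It has a bounded matrix and a linear coefficient of squared norm $O(n)$. Its variance is at least
$$\tfrac12\operatorname{tr}\big[(\mathsf K\Delta)^2\big]=\tfrac{\theta^2}2\operatorname{tr}\Delta^2\ge\frac{\theta^2}{2n}(\operatorname{tr}\Delta)^2 .$$
This is of order $n$, because $\operatorname{tr}\Delta\ge c_0^2(\operatorname{tr}\mathsf C-nd)$ and (ii) holds.

Suppose that the shell probability tends to zero along some sequence of points of $\mathcal T$. Pass to a subsequence on which $k$ is constant and the conditional mean and variance of $\bar\delta/\sqrt n$ converge. By Lemma 9 in Appendix A, $\bar\delta/\sqrt n$ converges to a nondegenerate normal law. That law gives positive mass to every interval of length $\eta$, which is a contradiction. ∎

*Proof of the achievability part of Theorem 1.* For $x\in\mathcal T$, let $p'(\cdot|x)$ be the Gaussian test channel conditioned on $\mathcal W(x)$. For other $x$, leave the channel unchanged. Denote the resulting joint law by $\mathbb P'$.

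Under $\mathbb P'$, the law of $X$ is unchanged and $B$ is independent of $(X,V)$. Since $p'\le p/p_0$, the pair $(\xi,\zeta)$ is still typical. Moreover, $\mathbb E'[p(V|Y)/p'(V|Y)]\le1$, so
$$\log\frac{p'(V|X)}{p'(V|Y)}\le\iota+O_P(1).\tag{24}$$

Consider the event
$$\mathcal A=\Big\{X\in\mathcal T,\ \ \tilde\delta\le(t_k+\eta)\sqrt n,\ \ \tilde\iota\le(k\eta-t_k+\eta)\sqrt n\Big\},\qquad k=k(X).$$
By Lemma 2 and the choice of $t_k$,
$$\mathbb P'[\mathcal A]\ge\mathbb E\big[\Psi(z-\eta-J/\sqrt n)\big]-3\eta-o(1)\ge\psi(z-2\eta)-3\eta-o(1).$$
On $\mathcal A$ we have $\delta=\bar\delta+\tilde\delta\le0$, so the distortion constraint is met. By (5) and (6), we also have
$$\iota=n\mathbb R_n+J-\bar\delta+\tilde\iota\le n\mathbb R_n+J+(k\eta+3\eta)\sqrt n\le n\mathbb R_n+(z+3\eta)\sqrt n .$$

Take $M=\lceil\exp(n\mathbb R_n+(z+4\eta)\sqrt n)\rceil$. By (24), the second factor in Lemma 7 tends to one in probability on $\mathcal A$. The probability of success therefore exceeds $1-\epsilon$ for large $n$. Letting $\eta\to0$ and then $z\downarrow\mathbb L$ completes the proof. ∎

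## VI. Conclusion

We determined the second-order term of Wyner–Ziv coding for Gaussian pairs with memory (Theorem 1). The dispersion is given in closed form for memoryless pairs (Corollary 1), and by spectral integrals for autoregressive sources in white noise (Corollary 2). In both cases it is strictly larger than when the encoder knows the side information. Conditioning on the source vector, which resembles the point-mass proxy of [7], enters both bounds. In the achievability proof it lets the encoder divide its margin separately for each source vector. In the converse, combined with Lemma 6, it shows that no code can do more than choose that division. The third-order term remains open, as does the case in which the side information is itself compressed.

## Appendix A: Proof of Lemma 2

**Lemma 9.** *Let $\Gamma\sim\mathcal N(0,\mathsf I)$. Let $\mathsf M$ be bounded and symmetric, and let $|b|^2=O(n)$. Suppose that*
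$$q=\tfrac12(\Gamma^{\top}\mathsf M\Gamma-\operatorname{tr}\mathsf M)+b^{\top}\Gamma$$
*satisfies $\operatorname{Var}[q]/n\to s^2$. Then $q/\sqrt n$ converges in distribution to $\mathcal N(0,s^2)$.*

*Proof.* In an eigenbasis of $\mathsf M$, with eigenvalues $\lambda_i$, the variable $q$ is a sum of independent terms. For fixed real $u$ and $y=\mathrm iu/\sqrt n$,
$$\log\mathbb E[e^{yq}]=\sum_i\Big(-\frac{\log(1-y\lambda_i)+y\lambda_i}2+\frac{y^2b_i^2}{2(1-y\lambda_i)}\Big)=\frac{y^2}2\operatorname{Var}[q]+O(n^{-1/2}).\quad∎$$

Given $(\xi,\zeta)$, every linear combination of $\tilde\delta$ and $\tilde\iota$ has the form in Lemma 9. Their conditional covariances are computed from
$$\operatorname{Cov}\big(h_{\mathsf M}(u),h_{\mathsf M'}(u')\big)=\tfrac12\operatorname{tr}[\mathsf{MTM'T}]+u^{\top}\mathsf{MTM'}u' .\tag{25}$$
By (13), these covariances differ by $o_P(n)$ from their means under the Gaussian test channel. Also, $(|\xi|^2+|\zeta|^2)/n$ is below a fixed constant with probability tending to one.

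Take any deterministic sequence of pairs along which this bound holds and the normalized covariances converge to those of $(G_\delta,G_\iota)$. Lemma 9 and the Cramér–Wold theorem show that $(\tilde\delta,\tilde\iota)/\sqrt n$ converges in distribution to $(G_\delta,G_\iota)$. Hence the Prokhorov distance between the conditional law and the limit tends to zero in probability. This gives the two inequalities of Lemma 2. The claim about $J$ is Lemma 9 with $b=0$. ∎

## Appendix B: Proof of Lemma 1

By Prékopa's theorem [26], $F$ is log-concave. Partial maximization and Gaussian smoothing preserve log-concavity, so $\Psi$ and $\psi$ are log-concave. They are also nondecreasing, with limits $0$ and $1$. Such a function cannot be constant on an interval at a level in $(0,1)$. This gives finiteness and the strict inequalities.

If the parameters converge, the Gaussian variables can be coupled to converge in probability. For each $\eta>0$, the corresponding functions $\psi_n$ then eventually satisfy
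$$\psi(z-\eta)-\eta\le\psi_n(z)\le\psi(z+\eta)+\eta\quad\text{for all }z.$$
Together with the strict inequalities, this proves continuity.

For (10), put $s=\sqrt{\mathbb V_\delta}+\sqrt{\mathbb V_\iota}$. If $s=0$, then $\Psi(z)=1\{z\ge0\}$ and the claim is immediate. Otherwise we show that
$$Q(z/s)\le1-\Psi(z)\le2Q(z/s).\tag{26}$$
If one of the two variances vanishes, the left inequality is an equality. If both are positive, let $t_0=z\sqrt{\mathbb V_\delta}/s$. The union bound at $t=t_0$ gives the right inequality. For $t\le t_0$ we have $\mathbb P[G_\delta>t]\ge Q(z/s)$, and for $t\ge t_0$ we have $\mathbb P[G_\iota>z-t]\ge Q(z/s)$. This gives the left inequality.

Averaging (26) over $G_X$ yields $Q(z/\sqrt{\mathbb V_n})\le1-\psi(z)\le2Q(z/\sqrt{\mathbb V_n})$, which implies (10). ∎

## Appendix C: Derivation of (7)

The formula for $\mathbb V_X$ is the variance of a Gaussian quadratic form. Under the Gaussian test channel, $\mathsf DB'=\mathsf KB'$, so
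$$\tilde\iota=\tfrac12(B^{\top}\mathsf HB-\operatorname{tr}\mathsf{HT})-(\mathsf H\xi+\mathsf DB')^{\top}B,\qquad \tilde\delta=h_{\mathsf K}(\zeta).$$
Checking eigenvalues gives $\mathsf{HSH}+\mathsf D\Delta\mathsf D=\mathsf H$ and $\mathsf{KSH}=\mathsf K\Delta\mathsf D$. Since $\mathsf P=\mathsf S-\mathsf T$, it follows that
$$\operatorname{Cov}(\mathsf H\xi+\mathsf DB')=\mathsf H-\mathsf{HTH},\qquad \operatorname{Cov}(\mathsf K\zeta)=\theta^{-2}\mathsf D^3-\mathsf{KTK},$$
$$\mathbb E\big[\mathsf K\zeta\,(\mathsf H\xi+\mathsf DB')^{\top}\big]=-\mathsf{KTH}.$$
Add the covariances of the quadratic parts and of the linear parts, as in (25). This gives the other three formulas. ∎

## Appendix D: Proof of Corollary 2

Let $\mathsf A_n$ be the lower triangular Toeplitz matrix with first column $(a_0,\dots,a_{n-1})$. Then $\mathsf P=\mathsf A_n^{\top}\mathsf A_n/\sigma^2$ and $\mathsf T=\gamma\mathsf I$. Since $\|\mathsf A_n\|\le\sum_k|a_k|$, assumption (i) holds.

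Let $\mu_{n,i}$ be the eigenvalues of $\mathsf A_n^{\top}\mathsf A_n$. Tasci and Kostina [7, Lem. 1] proved that, for every Lipschitz function $f$ on $[0,\infty)$,
$$\frac1n\sum_if(\mu_{n,i})=\langle f(g)\rangle+O(1/n),\tag{27}$$
with a constant depending only on the Lipschitz constant and on $(a_k)$. The eigenvalues of $\mathsf C$ are $v_i=(\gamma+\mu_{n,i}/\sigma^2)^{-1}$, so (ii) follows from (27).

The function $\vartheta\mapsto\langle\min(v,\vartheta)\rangle$ is strictly increasing near $\theta$. By (27), the $n$th water level therefore converges to $\theta$, and the four traces in (7) converge to the stated integrals. Differentiating in $\vartheta$ shows that
$$\mathbb R_n(d)=\max_{d\le\vartheta\le1/\gamma}\ \frac1{2n}\sum_i\Big(\log\max\Big(1,\frac{v_i}\vartheta\Big)+\frac{\min(v_i,\vartheta)-d}{\vartheta}\Big).$$
The same formula, with $\langle\cdot\rangle$ in place of the average over $i$, gives $\mathbb R(d)$. The summand is Lipschitz in $\mu_{n,i}$, uniformly in $\vartheta$. Hence $\mathbb R_n(d)=\mathbb R(d)+O(1/n)$.

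Theorem 1 and Lemma 1 now give the expansion, and (10) gives the dispersion. The strict inequality follows from (11), because $\langle v-u\rangle=\langle v\rangle-d>0$. ∎

## References

[1] A. D. Wyner and J. Ziv, "The rate-distortion function for source coding with side information at the decoder," *IEEE Trans. Inf. Theory*, 1976.

[2] A. D. Wyner, "The rate-distortion function for source coding with side information at the decoder II: General sources," *Information and Control*, 1978.

[3] M. Gastpar, P. L. Dragotti and M. Vetterli, "The distributed Karhunen–Loève transform," *IEEE Trans. Inf. Theory*, 2006.

[4] A. Ingber and Y. Kochman, "The dispersion of lossy source coding," *Data Compression Conf.*, 2011.

[5] V. Kostina and S. Verdú, "Fixed-length lossy compression in the finite blocklength regime," *IEEE Trans. Inf. Theory*, 2012.

[6] P. Tian and V. Kostina, "The dispersion of the Gauss–Markov source," *IEEE Trans. Inf. Theory*, 2019.

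[7] E. Tasci and V. Kostina, "Dispersion of Gaussian sources with memory," arXiv:2602.09176, 2026.

[8] S.-Q. Le, V. Y. F. Tan and M. Motani, "Second-order coding rates for conditional rate-distortion," preprint, 2014.

[9] J. Scarlett, "On the dispersions of the Gel'fand–Pinsker channel and dirty paper coding," *IEEE Trans. Inf. Theory*, 2015.

[10] V. Y. F. Tan, "Asymptotic estimates in information theory with non-vanishing error probabilities," *Found. Trends Commun. Inf. Theory*, 2014.

[11] L. Zhou and M. Motani, "On finite blocklength lossy source coding," arXiv:2301.07871, 2023.

[12] S. Verdú, "Non-asymptotic achievability bounds in multiuser information theory," *Allerton Conf.*, 2012.

[13] M. H. Yassaee, M. R. Aref and A. Gohari, "A technique for deriving one-shot achievability results in network information theory," *IEEE ISIT*, 2013.

[14] S. Watanabe, S. Kuzuoka and V. Y. F. Tan, "Nonasymptotic and second-order achievability bounds for coding with side-information," *IEEE Trans. Inf. Theory*, 2015.

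[15] C. T. Li and V. Anantharam, "A unified framework for one-shot achievability via the Poisson matching lemma," *IEEE Trans. Inf. Theory*, 2021.

[16] X. Li and C. T. Li, "New second-order achievability bounds for coding with side information via type deviation convergence," preprint, 2025.

[17] Y. Oohama, "Exponential strong converse for source coding with side information at the decoder," *Entropy*, 2018.

[18] L. Zhou, "Exact second-order asymptotics for the discrete Wyner–Ziv problem," arXiv:2610.11998, 2026.

[19] L. Zhou and L. Yu, "Exact second-order asymptotics for the Gaussian Gray–Wyner problem," arXiv:2610.38306, 2026.

[20] Y. Kochman and G. W. Wornell, "On the excess distortion exponent of the quadratic-Gaussian Wyner–Ziv problem," *IEEE ISIT*, 2010.

[21] B. G. Kelly and A. B. Wagner, "Reliability in source coding with side information," *IEEE Trans. Inf. Theory*, 2012.

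[22] Y. Polyanskiy and S. Verdú, "Empirical distribution of good channel codes with nonvanishing error probability," *IEEE Trans. Inf. Theory*, 2014.

[23] A. El Alaoui and A. Montanari, "An information-theoretic view of stochastic localization," *IEEE Trans. Inf. Theory*, 2022.

[24] D. Guo, S. Shamai and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, 2005.

[25] M. Talagrand, "Transportation cost for Gaussian and other product measures," *Geom. Funct. Anal.*, 1996.

[26] A. Prékopa, "On logarithmic concave measures and functions," *Acta Sci. Math. (Szeged)*, 1973.
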